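# The matrix–vector complexity of spectral density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants and for all parameters, how many matrix–vector products are needed to estimate the eigenvalue distribution of a symmetric $n\times n$ matrix $A$ to Wasserstein-1 error $\epsilon\,\sigma_{l+1}(A)$. The answer is
$$\Theta\Big(\min\Big\{n,\ l+\frac1\epsilon+\frac{\log^2 n}{n\epsilon^2}\Big\}\Big).$$

## 1. Introduction

Let $A$ be a real symmetric $n\times n$ matrix with singular values $\sigma_1(A)\ge\dots\ge\sigma_n(A)$. Let $s_A$ be the uniform distribution on its eigenvalues. An algorithm adaptively queries products $Av$ ("matvecs") and must output a probability measure $\tilde s$ with
$$W_1(s_A,\tilde s)\le \epsilon\,\sigma_{l+1}(A).\tag{1}$$
Arithmetic is exact and only matvecs are counted. Let $\mathcal Q(n,l,\epsilon)$ be the least number of matvecs with which a randomized algorithm achieves (1) with probability at least $2/3$ for every $A$.

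### Previous results

For $l=0$ and $\epsilon=\tilde\Omega(n^{-1/2})$, $O(1/\epsilon)$ matvecs suffice [2, 3]. The main theorem of Bhattacharjee, Jayaram, Musco, Musco and Ray [1] gives error $\epsilon\sigma_{l+1}(A)+\|A\|/n^{c}$, with probability $1-n^{-c}$, using
$$O\Big(l\log n+\frac1\epsilon+\frac{\log^2(n/\epsilon)\log^2(1/\epsilon)}{n\epsilon^3}\Big)$$
matvecs. For $l=0$ and failure probability $\delta$, Musco, Musco, Rosenblatt and Singh [4] improved the last term to $\log^2(1/\epsilon)\log^2(1/\epsilon\delta)/(n\epsilon^2)$. Combining [1] and [4] gives the best upper bound we know of:
$$O\Big(l\log n+\frac1\epsilon+\frac{\log^4(1/\epsilon)}{n\epsilon^2}\Big),$$
still with an additive error proportional to $\|A\|$.

The $\Omega(l+1/\epsilon)$ lower bound of [1] uses matrices of dimension $\Theta(l+1/\epsilon)$. Musco, Musco, Shah, Urschel and West [5] proved an $\Omega(1/\epsilon)$ bound for suitable $n=\Omega(\epsilon^{-6})$. They left open the window $1/n\ll\epsilon\ll n^{-1/6}$.

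### New results

**Theorem 1.** For all $n\ge2$, $0\le l<n$ and $0<\epsilon\le1/2$,
$$\mathcal Q(n,l,\epsilon)=\Theta\Big(\min\Big\{n,\ l+\frac1\epsilon+\frac{\log^2 n}{n\epsilon^2}\Big\}\Big).$$

The upper bound has a high-probability form, which strengthens the main theorem of [1].

**Theorem 2.** For every $a\ge1$ and $n^{-a}\le\delta\le1/3$, (1) can be achieved with probability $1-\delta$ using
$$O_a\Big(l+\frac1\epsilon+\frac{\log^2 n\,\log(1/\delta)}{n\epsilon^2}\Big)\ \text{ matvecs.}$$

Thus deflation costs $O(l)$ rather than $O(l\log n)$, and the additive error disappears. The lower bound closes the window left in [5]. It also shows that the factor $\log^2n$ is necessary. For example, $o(n)$ matvecs suffice if and only if $l=o(n)$ and $n\epsilon/\log n\to\infty$. We do not claim that the dependence on $\delta$ is optimal.

One ingredient is a deterministic bound for the Lanczos method. For a unit vector $g$, define $\mu_{A,g}$ by $\int f\,d\mu_{A,g}=g^Tf(A)g$. With $m$ matvecs, Lanczos produces a probability measure, the Gauss quadrature, with the same moments as $\mu_{A,g}$ up to degree $2m-1$ (see [2]).

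**Theorem 3.** For all $A$, unit $g$ and $1\le d<n$, the $(22d+1)$-step Lanczos quadrature $\nu$ satisfies
$$W_1(\mu_{A,g},\nu)\le72\,\sigma_{d+1}(A)/d.$$

Unlike the Lanczos analysis in [1], this involves no eigenvalue gap, condition number or logarithm.

**Ideas we build on.** Polynomials that vanish at outlying eigenvalues are classical [6], and the proof of Theorem 3 is in the spirit of the Chebyshev–Markov–Stieltjes inequalities. Single-vector Krylov deflation after a random perturbation is from [7]. Using fewer probes at higher degrees appears in [4, 8]. The lower bounds use moment-matching measures on Chebyshev points (cf. [9]), loop equations [10], and Assouad's method.

**Notation.** We write $\|\cdot\|$ for the Euclidean or spectral norm, $|E|$ for Lebesgue measure, and $C,c$ for positive constants. Put
$$H(u)=\tfrac12(1+\operatorname{sgn}u),\qquad F_\mu(x)=\int H(x-t)\,d\mu(t),\qquad F_A=F_{s_A}.$$
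Then $W_1(\mu,\nu)=\|F_\mu-F_\nu\|_1$. This also equals the supremum of $\int f\,d(\mu-\nu)$ over 1-Lipschitz $f$.

## 2. Approximating step functions in the presence of outliers

Fix an integer $J\ge1$. For $s>0$ and a multiset $Y$ of at most $J$ reals, define
$$P_{s,Y}(t)=\Big(\frac ts\Big)^{12J}\prod_{y\in Y}\frac{t-y}{s+|y|},\qquad E_{s,Y}=\{t\in\mathbb R:|P_{s,Y}(t)|\le1\}.$$
The set $E_{s,Y}$ contains $[-s,s]\cup Y$ and grows with $s$. Also $|P_{2s,Y}|\le2^{-12J}|P_{s,Y}|$. Moreover,
$$E_{s,Y}\text{ is a union of at most }J+1\text{ intervals, and }|E_{s,Y}|\le Cs.\tag{2}$$
Indeed, $P_{s,Y}$ is real-rooted, so every component of $E_{s,Y}$ contains a root. For the measure, take $s=1$ and $t\in E_{1,Y}$ with $|t|\ge1$. Since $1+|y|\le2|t|+|t-y|$, the AM–GM inequality gives
$$1\le |t|^{-6}\Big(1+\frac1J\sum_{y\in Y}\sqrt{2|t|/|t-y|}\Big).$$
The right side has integral at most $C$ over $|t|\ge1$.

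Let $\kappa_d(u)=\min\{1,(18s/(du))^2\}$, so that $\int\kappa_d=72s/d$.

**Lemma 4.** For each $x\in\mathbb R$ and integer $d\ge J$, there are explicit real polynomials $q$ and $\varphi_{d,x}$, of degrees at most $22d$ and $44d$, such that
$$|H(x-t)-\varphi_{d,x}(t)|\le\tfrac12q(t)^2\quad(t\in\mathbb R),\qquad q(t)^2\le\kappa_d(x-t)\quad(t\in E_{s,Y}).$$

*Proof.* Scale so that $s=1$, and write $u=t-x$. Define
$$\rho_y=\max\{|y-x|,36\},\qquad \phi_y=1-u^2/\rho_y^2,\qquad D=\phi_0^{4J}\prod_{y\in Y}\phi_y .$$
If $|u|\le36$, then $|D|\le1$.

Suppose $|u|>36$ and $t\in E_{1,Y}$. Put $R=\max\{|t|,|x|\}\ge|u|/2>18$ and $\tau=\max\{1,|t|\}$. For either value of $\rho_y$ we have $\big||u|-\rho_y\big|\le|t-y|$. Both $1+|u|/\rho_y$ and $(1+|y|)/\rho_y$ are at most $R$. Hence
$$|\phi_y|\le\frac{|t-y|}{\rho_y}\Big(1+\frac{|u|}{\rho_y}\Big)\le R^2\,\frac{|t-y|}{1+|y|},$$
and so $\prod_{y\in Y}|\phi_y|\le R^{2J}\tau^{-12J}$.

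The first inequality in this display also gives $|\phi_0|\le3|t|/R$ if $R=|x|$, and $|\phi_0|\le R^2$ if $R=|t|$. In both cases $|\phi_0|\le3\tau^3/R$. With $v=u/36$, we conclude that
$$|D|\le(81/R^2)^J\le(2|v|)^{-2J}.$$

Let $T_j$ be the Chebyshev polynomial of degree $j$, and set
$$q=(-1)^d\,\frac{T_{2d+1}(v)}{(2d+1)v}\;D^{\lceil (d+1)/J\rceil}.$$
Its degree is at most $2d+10(d+J)\le22d$. We have $|T_{2d+1}(v)|\le\min\{1,(2d+1)|v|\}$ for $|v|\le1$, and $|T_{2d+1}(v)|\le(2|v|)^{2d+1}$ otherwise. Thus $q^2\le\kappa_d(u)$ on $E_{1,Y}$.

Finally, $q^2=Q(u^2)$, where $Q(w)=\prod_i(1-w/w_i)$ with all $w_i>0$. Define
$$S(u)=\frac2\pi\int_0^\infty\frac{u}{u^2+w^2}\Big(1-\frac{Q(u^2)}{Q(-w^2)}\Big)\,dw .$$
The integrand is a polynomial in $u$ of degree below $44d$ with integrable coefficients, so $S$ is a polynomial of degree below $44d$. Since $Q(-w^2)\ge1$, we have $|\operatorname{sgn}u-S(u)|\le Q(u^2)$. Take $\varphi_{d,x}=(1-S)/2$. ∎

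*Proof of Theorem 3.* Take $J=d$, any $s>\sigma_{d+1}(A)$, and let $Y$ consist of the $d$ eigenvalues of largest magnitude. Then $\mu=\mu_{A,g}$ is supported on $E_{s,Y}$. The measures $\mu$ and $\nu$ give the same integrals to $\varphi_{d,x}$ and $q^2$. Therefore
$$|F_\mu(x)-F_\nu(x)|\le\tfrac12\int q^2\,d(\mu+\nu)=\int q^2\,d\mu\le\int\kappa_d(x-t)\,d\mu(t).$$
Integrate over $x$ and let $s\downarrow\sigma_{d+1}(A)$. ∎

## 3. The upper bound

In this section constants may depend on $a$, and "w.h.p." means with probability $1-O(n^{-a-1})$.

**Proposition 5.** Let $n$ be large, $100(a+1)\le k\le n/4$ and $2\le p\le(a+1)\log n$. Write $\sigma=\sigma_{k+1}(A)$. With $O(k)$ matvecs one can compute a function $\hat F$ such that, with probability $1-e^{-p}-O(n^{-a-1})$,
$$\|\hat F-F_A\|_1\le C\sigma\Big(\frac1k+\frac{\sqrt p\,\log n}{\sqrt{nk}}\Big).$$

*Proof of Theorem 2.* Take $p=\log(3/\delta)$, and let $k$ be a large multiple of the claimed bound. If $n$ is bounded or $k>n/4$, read all of $A$. Otherwise compute $\hat F$ and output the law of
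$$\int\big(\mathbf 1[\hat F(x)<\alpha]-\mathbf 1[x<0]\big)\,dx,\qquad\alpha\sim\mathrm{Unif}(0,1).$$
With $F_A$ in place of $\hat F$, this is the quantile function of $s_A$. Coupling through $\alpha$ gives $W_1(s_A,\tilde s)\le\|\hat F-F_A\|_1$. ∎

The algorithm behind Proposition 5 has three parts:

1. A sketch determines the distribution function exactly outside a set of controlled length.
2. One Krylov sequence removes all outliers except those in a set $E_{s,Y}$ with $J=O(\log n)$.
3. A multilevel estimator built from Lemma 4 handles the remaining matrix.

Put $\psi_x(t)=H(x-t)-H(x)$. Then $|\psi_x|\le1$, $\psi_x(t)=0$ for $|t|<|x|$, and $F_B(x)=H(x)+\frac1n\operatorname{tr}\psi_x(B)$. We use the standard Hanson–Wright moment bound: if $M$ is symmetric, of any size, and $g$ has independent $N(0,1/n)$ entries, then
$$\big\|g^TMg-\tfrac1n\operatorname{tr}M\big\|_{L^p}\le\frac Cn\big(\sqrt p\,\|M\|_F+p\|M\|\big).\tag{3}$$

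### 3.1 A sketch

**Lemma 6.** Let $B$ be symmetric, $4\le k\le n/2$, and $\omega=\max\{2,n^{(a+1)/k}\}$. With $O(k)$ matvecs one can compute an orthogonal projector $\Pi$ of rank at most $2k$, the matrix $B_0=\Pi B\Pi$, and a number $L$ such that w.h.p.
$$\|(I-\Pi)B\|\le L\le C\omega^3\sqrt{n/k}\;\sigma_{k+1}(B).$$
On this event, let $\chi\ge1$. Then $F_B(x)=F_{B_0}(x)$ for almost every $x$ with $|x|>2\chi L$ whose distance from at least one of $\operatorname{spec}B$ and $\operatorname{spec}B_0$ exceeds $L/\chi$.

*Proof.* Let $\Pi$ project onto the range of $BG$, where $G$ is an $n\times2k$ standard Gaussian matrix. Put $R=(I-\Pi)B$. By [11, Theorem 9.1], the spectral and Frobenius norms of $R$ are at most the sum of the corresponding norms of $\Sigma_2$ and $\Sigma_2G_2G_1^\dagger$. Here $\Sigma_2$ holds the last $n-k$ singular values, and $G_1,G_2$ are Gaussian of sizes $k\times2k$ and $(n-k)\times2k$.

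W.h.p. $\|G_2\|\le3\sqrt n$. Also $\|G_1^\dagger\|\le C\omega/\sqrt k$ except with probability $\omega^{-k}$ [11, Proposition 10.4]. Since $G_1^\dagger$ has rank $k$,
$$\sqrt k\,\|R\|+\|R\|_F\le C\omega\sqrt n\,\sigma_{k+1}(B).$$
Take a fresh $n\times k$ Gaussian matrix $G'$. The $\chi^2$ lower tail, and Gordon's inequality with Gaussian concentration, give
$$\frac{\sqrt k}{2\omega}\|R\|\le\|RG'\|\le\|R\|_F+(1+2\omega)\sqrt k\,\|R\|$$
except with probability $2\omega^{-k}$. Set $L=2\omega\|RG'\|/\sqrt k$.

For the last claim, assume $x>2\chi L$; negative $x$ is symmetric. Put $\Delta=L/\chi$. In a basis adapted to $\Pi$,
$$B=\begin{pmatrix}T&X^T\\X&Z\end{pmatrix},\qquad\|X\|,\|Z\|\le L.$$
The matrix $B-x$ has as many positive eigenvalues as its Schur complement $T-x+X^T(x-Z)^{-1}X$. The last summand lies between $0$ and $\Delta I$. Let $n_M(x)$ count the eigenvalues of $M$ above $x$. Applying this observation at $x$ and at $x+\Delta$ gives
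$$n_B(x+\Delta)\le n_{B_0}(x)\le n_B(x)\le n_{B_0}(x-\Delta),$$
which proves the claim. ∎

### 3.2 Proof of Proposition 5 for $k\le n^{1/4}$

Apply Lemma 6 to $B=A$ with $\chi=\sqrt k$. Here $\omega\le n^{0.01}$. Let $\Omega$ be the union of $[-2\chi L,2\chi L]$ and the $L/\chi$-neighbourhood of $\operatorname{spec}B_0$. Then $|\Omega|\le C\sqrt kL\le Cn^{0.53}\sigma$.

Draw $g\sim N(0,I/n)$, and let $\nu$ be the $(22k+1)$-step Lanczos quadrature started at $g/\|g\|$. Set $\hat F=F_{B_0}$ off $\Omega$, and $\hat F(x)=H(x)+\|g\|^2\int\psi_x\,d\nu$ on $\Omega$. By Theorem 3,
$$\|\hat F-F_A\|_1\le\frac{72\|g\|^2\sigma}k+\int_\Omega\Big|g^T\psi_x(A)g-\tfrac1n\operatorname{tr}\psi_x(A)\Big|\,dx .$$
W.h.p. $\|g\|^2\le2$. We always have $\|\psi_x(A)\|_F\le\sqrt n$, and $\|\psi_x(A)\|_F\le\sqrt k$ when $|x|>\sigma$. By (3) and Minkowski's inequality, the integral has $L^p$ norm at most
$$\frac{Cp}n\big(\sigma\sqrt n+|\Omega|\sqrt k\big)\le C\sigma n^{-0.345}\log n\le\frac{C\sigma}k.$$
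Markov's inequality finishes this case.

### 3.3 Deflation with $O(k)$ matvecs

Now let $k>n^{1/4}$, so $\omega=2$. Put $N=n^{a+10}$ and $J=\lceil\log_2N\rceil$. For large $n$ we have $p\le J\le\sqrt k$. For a Gaussian vector $g$ and a fixed orthonormal basis $(u_i)$, w.h.p.
$$|u_i^Tg|\ge\|g\|/N\quad\text{for all }i.\tag{4}$$

**Lemma 7.** With $O(k)$ matvecs, w.h.p. one either learns $A$, or finds $s,Y$ and symmetric matrices $B,B_1$ such that
$$BB_1=0,\qquad\|A-B-B_1\|\le\sigma/n,\qquad\sigma_{2k+1}(B)\le2\sigma,\qquad\operatorname{spec}B\subset E_{s,Y},\qquad s\le C\sigma .$$
The matrix $B_1$ is known explicitly, and a matvec with $B$ costs one matvec with $A$.

*Proof.* **Step 1: separate the eigenvalues.** Apply Lemma 6 to $A$. If $L=0$, then $A$ is known. Otherwise put
$$\tau=L/n^3\le\sigma/(2n),\qquad\gamma=\tau/N,\qquad\xi=\gamma/N.$$
Let $A'$ be $A$ plus a diagonal matrix with independent $\mathrm{Unif}[-\tau,\tau]$ entries.

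Minami's estimate [12] says that a fixed interval $I$ contains at least two eigenvalues of $A'$ with probability at most $C(n|I|/\tau)^2$. The spectrum of $A'$ lies in $n$ fixed intervals of length $2\tau$. A union bound over $O(nN)$ overlapping intervals of length $2\gamma$ shows that w.h.p. all eigenvalue gaps of $A'$ are at least $\gamma$.

For the analysis only, scale so that $\sigma_{2k+1}(A)+\tau=1$. Then $\sigma_{2k+1}(A')\le1\le2\sigma$. Since $\sigma_{2k+1}(A)\le L$, we have $1/N\le\tau\le1$. Thus $\gamma\ge N^{-2}$ and $\xi\ge N^{-3}$.

**Step 2: find the isolated outliers.** For a Gaussian vector $g$, form $\mathcal K=\operatorname{span}\{A'^ig:i<100k\}$. With $100k$ matvecs we know $A'$ on $\mathcal K$. Hence we know the set
$$\Theta=\{\theta\in\mathbb R:\ \|(A'-\theta)v\|\le\xi\text{ for some unit }v\in\mathcal K\}.$$

Let $\lambda_1<\dots<\lambda_r$, with $r\le2k$, be the eigenvalues of $A'$ outside $[-1,1]$. Put $h=\lceil2k/J\rceil$ and $K=hJ\in[2k,3k]$. The set $Y^*=\{\lambda_h,\lambda_{2h},\dots\}$ has at most $J$ elements. Call an eigenvalue $\lambda$ *isolated* if $|\lambda|>2$ and
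$$|\lambda|^{12J}\prod_{y\in Y^*}\frac{|\lambda-y|+\gamma}{1+|y|}>1 .$$
By this definition, every point within $\gamma$ of a non-isolated eigenvalue lies in $E_{3,Y^*}$.

We claim that every isolated $\lambda=\lambda_i$ lies in $\Theta$. Put $R=|\lambda|>2$ and
$$\phi(y)=1+\frac{2R}{|\lambda-y|+\gamma}\le\frac{4R(1+|y|)}{|\lambda-y|+\gamma}.$$
Then $\prod_{y\in Y^*}\phi(y)\le R^{15J}$, and $1\le\phi\le1+2RN^2\le R^{5J}$.

Assign each index $j$ with $|j-i|\ge h$ to the first multiple of $h$ met when moving from $j$ (inclusive) towards $i$. This replacement does not decrease $\phi(\lambda_j)$. Each multiple receives at most $h$ indices, and fewer than $2h$ indices are unassigned. Therefore
$$\prod_{j\ne i}\phi(\lambda_j)\le R^{15Jh}R^{10Jh}=R^{25K}.$$
Consider the polynomial
$$f(t)=(t/\lambda)^{32K}\prod_{j\ne i}\frac{t-\lambda_j}{\lambda-\lambda_j},\qquad\deg f<99k .$$
Since $|\lambda-\lambda_j|\ge\gamma$, the $j$th factor has modulus at most $2\phi(\lambda_j)$ on $[-1,1]$. So $|f|\le R^{-6K}$ there, and
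$$\|(A'-\lambda)f(A')g\|\le2R^{1-6K}\|g\|\le N^{-4}\|g\|.$$
By (4), $\|f(A')g\|\ge\|g\|/N$. Since $\xi\ge N^{-3}$, the claim follows.

**Step 3: remove them.** Choose a maximal subset $\{\theta_j\}\subset\Theta$ with pairwise distances at least $\gamma/2$. Let $v_j$ be corresponding unit vectors. Each $\theta_j$ is within $\xi$ of an eigenvalue $\lambda^{(j)}$ of $A'$, and these eigenvalues are distinct. By maximality and the gap bound, they include every isolated eigenvalue.

The gap bound also puts $v_j$ within $4/N$ of a unit eigenvector for $\lambda^{(j)}$. So the matrix with columns $v_j$ has least singular value at least $1/2$. Let $\Pi$ now denote the projector onto their span. Then $\|(I-\Pi)A'\Pi\|\le2\sqrt n\,\xi\le\gamma/4$. Set
$$B_1=\Pi A'\Pi,\qquad B=(I-\Pi)A'(I-\Pi).$$
We have $\|A'-B-B_1\|\le\gamma/4$, and the first three properties in the lemma follow.

By Weyl's inequality, $B+B_1$ has exactly one eigenvalue within $\gamma/4$ of each eigenvalue of $A'$. The one near $\lambda^{(j)}$ belongs to the block on $\operatorname{range}\Pi$, because $\|(B_1-\theta_j)v_j\|\le\xi$. Hence every nonzero eigenvalue of $B$ is within $\gamma/4$ of a non-isolated eigenvalue. Thus $\operatorname{spec}B\subset E_{3,Y^*}$.

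**Step 4: compute an enclosure.** The algorithm knows neither $Y^*$ nor our scaling. It draws a fresh Gaussian $g$ and computes $B^jg$ for $j\le13J$. For $s=\tau,2\tau,4\tau,\dots$ it solves the least-squares problem
$$\min\big\{\|(B/s)^{12J}w(B)g\|:\ w\in\mathbb C[t],\ \deg w\le J,\ w(\mathrm is)=1\big\},$$
and stops when the value is at most $2^J\|g\|$. The polynomial $\prod_{y\in Y^*}(t-y)/(\mathrm is-y)$ meets this test once $s\ge3$. So the search stops with $s\le6$.

For each root $z$ of the minimizer $w$, put $y=\pm|z|$ in $Y$, with the sign of $\operatorname{Re}z$ (either sign if this is zero). Then $|t-y|\le2|t-z|$ for real $t$, and $|\mathrm is-z|\le s+|y|$. By (4), for $t\in\operatorname{spec}B$,
$$|P_{s,Y}(t)|\le2^J|(t/s)^{12J}w(t)|\le4^JN\le8^J.$$
Hence $\operatorname{spec}B\subset E_{2s,Y}$. Return $2s$ and $Y$. ∎

### 3.4 Proof of Proposition 5 for $k>n^{1/4}$

Apply Lemma 7 and write $E=E_{s,Y}$. Since $F_{B+B_1}=F_B+F_{B_1}-H$ and $\|F_A-F_{B+B_1}\|_1\le\sigma/n$, it suffices to estimate $F_B$.

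Apply Lemma 6 to $B$, with $2k$ in place of $k$ and $\chi=\sqrt J$. Let $\Omega$ be the union of $[-2\chi L,2\chi L]$ and the $L/\chi$-neighbourhood of $E$. We know $F_B$ off $\Omega$. By (2),
$$|\Omega|\le C(\sqrt JL+s)\le C\sigma\sqrt{Jn/k}.$$

**The estimator on $\Omega$.** Let $d_j=2^jJ$, and let $M<J$ be the largest index with $d_M\le k/J$. Set
$$b_0=\lceil k/J\rceil,\qquad b_j=\lceil k/(Jd_j)\rceil\quad(1\le j\le M),\qquad b_{M+1}=1 .$$
With the convention $d_{-1}=d_0$, we have $b_jd_{j-1}\ge k/(2J)$ for all $j$.

Put $f_{j,x}=\varphi_{d_j,x}-H(x)$ for $0\le j\le M$, together with $f_{-1,x}=0$ and $f_{M+1,x}=\psi_x$. For independent $g_{ji}\sim N(0,I/n)$, define
$$Z(x)=\sum_{j=0}^{M+1}\frac1{b_j}\sum_{i=1}^{b_j}g_{ji}^T(f_{j,x}-f_{j-1,x})(B)\,g_{ji}.$$
Then $\mathbb EZ(x)=F_B(x)-H(x)$.

The polynomial terms are determined for all $x$ at once by $O(\sum_{j\le M}b_jd_j)=O(k)$ matvecs. The only other term is a single $g^T\psi_x(B)g$. Replace it by its Lanczos quadrature as in §3.2. By Theorem 3 with $d=2k$, this costs $O(k)$ matvecs and w.h.p. changes $Z$ by $O(\sigma/k)$ in $L^1$.

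**Its fluctuations.** Write $Z=Z'+Z''$, where $Z'(x)=b_0^{-1}\sum_ig_{0i}^T\psi_x(B)g_{0i}$. We apply (3) to block-diagonal matrices. Since $p\le b_0$, and $\|\psi_x(B)\|_F^2\le2k$ for $|x|>2\sigma$,
$$\int_\Omega\|Z'-\mathbb EZ'\|_{L^p}\,dx\le\frac Cn\sqrt{\frac{pJ}k}\,\big(\sigma\sqrt n+|\Omega|\sqrt k\big)\le\frac{C\sigma\sqrt p\,J}{\sqrt{nk}} .$$

By Lemma 4, the function at level $j$ of $Z''$ is bounded on $E$ by $\kappa_{d_{j-1}}(x-t)$. Define
$$w_1(x)=\sup_{t\in E}\kappa_J(x-t),\qquad w_2(x)=\sum_{j=0}^{M+1}\frac1{b_j}\operatorname{tr}\kappa_{d_{j-1}}(x-B).$$
By (2), $\int w_1\le|E|+72s(J+1)/J\le Cs$. Also
$$\int w_2=72ns\sum_j\frac1{b_jd_{j-1}}\le\frac{CnsJ^2}k.$$
The block-diagonal matrix of the quadratic form $Z''(x)$ has spectral norm at most $w_1(x)$ and squared Frobenius norm at most $w_1(x)w_2(x)$. By (3) and Cauchy–Schwarz,
$$\int\|Z''-\mathbb EZ''\|_{L^p}\,dx\le\frac Cn\Big(\sqrt p\,sJ\sqrt{n/k}+ps\Big)\le\frac{C\sigma\sqrt p\,J}{\sqrt{nk}} .$$
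Minkowski's and Markov's inequalities complete the proof. ∎

**Application.** The nuclear norm $\|A\|_*=n\int|t|\,ds_A$ satisfies $\sigma_{k+1}(A)\le\|A\|_*/k$. Proposition 5 therefore estimates it to relative error $\epsilon$, with probability $1-n^{-a}$, using
$$O\big(\sqrt{n/\epsilon}+(n/\epsilon^2)^{1/3}\log n\big)$$
matvecs. The bound in [1, Corollary 1] is $O(\sqrt n\log n/\epsilon+\sqrt n\log^4n)$.

## 4. The lower bound $1/\epsilon$

Against a fixed input distribution, we may fix the algorithm's randomness and assume that its queries are orthonormal. Give the symmetric matrices the Frobenius inner product. Let $P_t$ project onto the orthogonal complement of the first $t$ queries, and put $\mathcal H_t=\{S:S=P_tSP_t\}$.

Query $t$ reveals exactly the component of $A$ in $\mathcal H_{t-1}\ominus\mathcal H_t$, a subspace determined by the earlier answers. If $A$ has density $\pi$, repeated use of Fubini's theorem gives two facts.

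- **(F1)** The transcript of $m$ queries has density $\int_{A+\mathcal H_m}\pi$ with respect to an iterated Lebesgue measure that depends only on the algorithm.
- **(F2)** Given the first $t$ answers, the law of $A$ is $\pi$ restricted to the affine space $A+\mathcal H_t$ and normalized.

**Lemma 8.** Let $D$ be diagonal of size $n+2$. Let $\mu_0,\mu_1$ be probability measures supported on eigenvalues of $D$ of multiplicity at least two, with equal moments up to degree $2m\le n$. Form $\Lambda_b$ by drawing $x\sim\mu_b$ and deleting two copies of $x$ from $D$. Put
$$A_b=U\Lambda_bU^T+\Gamma,$$
where $U$ is Haar orthogonal and $\Gamma$ is an isotropic Gaussian symmetric matrix of any positive variance, all independent. Then every $m$-query algorithm has the same transcript law on $A_0$ and $A_1$.

*Proof.* Let $X$ be an $n\times2m$ standard Gaussian matrix. For small symmetric $S_0,S_1$, put $p(t)=\det(I+S_0+tS_1)$. Integrating over the rows of $X$ gives
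$$\mathbb E\,e^{-\frac12\operatorname{tr}(S_0X^TX+S_1X^T\Lambda_bX)}=\mathbb E\prod_ip\big((\Lambda_b)_{ii}\big)^{-1/2}=\prod_ip(D_{ii})^{-1/2}\int p\,d\mu_b .$$
Since $\deg p\le2m$, this does not depend on $b$. Hence neither does the joint law of $(X^TX,X^T\Lambda_bX)$.

The matrix $X(X^TX)^{-1/2}$ is a Haar frame. So the $2m\times2m$ corner of $U\Lambda_bU^T$ has the same law for both $b$. By rotation invariance, so does $\operatorname{tr}(TA_b)$ for each symmetric $T$ of rank at most $2m$.

For any fixed $m$ query vectors, all elements of $\mathcal H_m^\perp$ have rank at most $2m$. By Cramér–Wold, the projections of $A_0$ and $A_1$ onto this space have the same law. Their densities $S\mapsto\int_{S+\mathcal H_m}\pi_b$ are continuous because of $\Gamma$, so they agree everywhere. Now apply (F1). ∎

**Proposition 9.** For large $n$ and $1\le m\le n/\log^2n$, no $m$-query algorithm achieves error $c\|A\|/m$ with probability $2/3$ for every $A$.

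*Proof.* Put $q=2m+1$. Let $\mu_b$ be the law of $\cos(\pi(2j+b)/q)$ for $j$ uniform in $\{1,\dots,q\}$. Averaging over $q$ equally spaced angles integrates trigonometric polynomials of degree below $q$ exactly. So $\mu_0$ and $\mu_1$ have equal moments up to degree $2m$. Together they have $q+1$ atoms, each of mass at most $2/q$.

Let $f(t)=\operatorname{dist}(t,\operatorname{supp}\mu_0)$. On $\operatorname{supp}\mu_1$ we have $f\le\pi/q$. The atoms in $[-\frac12,\frac12]$ show that $\int f\,d\mu_1\ge c/q$.

Put $N=\lfloor n/(2q+2)\rfloor\ge c\log^2n$ and $T=\lfloor Nq/8\rfloor=\Theta(n)$. Start with $2N$ copies of each atom. Draw $x_1,\dots,x_T$ independently from $\mu_b$, and delete two copies of each $x_i$. Pad with zeros to get an $n\times n$ diagonal matrix $\Lambda$, setting $\Lambda=0$ if the deletions are impossible. The input is $U\Lambda U^T+\Gamma$, with the variance chosen so that $\|\Gamma\|\le n^{-2}$ with probability $1-o(1)$.

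Change the draws from $\mu_0$ to $\mu_1$ one at a time. In every hybrid, each atom is drawn at most $N/4$ times in expectation. By a Chernoff bound, some atom is drawn $N$ or more times with probability at most $(q+1)(e/4)^N$. Condition on the other $T-1$ draws. If they use every atom fewer than $N$ times, Lemma 8 shows that the change has no effect on the transcript. So the transcript laws for $b=0$ and $b=1$ have total variation distance at most
$$T(q+1)(e/4)^N=o(1).$$

For $b=0$, $\frac1n\operatorname{tr}f(\Lambda)$ equals a fixed number with probability $1-o(1)$. For $b=1$ it is smaller by $\frac2n\sum_if(x_i)$. By Chebyshev's inequality, this difference is at least $c_1/m$ with probability $1-o(1)$. An estimate with error $c_1\|A\|/(10m)$ would therefore identify $b$ with probability $2/3-o(1)$, a contradiction. ∎

## 5. The lower bound $\log^2n/(n\epsilon^2)$

**Proposition 10.** For large $n$ and $n/\log^2n\le m\le n/24$, no $m$-query algorithm achieves error $c\|A\|\log n/\sqrt{nm}$ with probability $2/3$ for every $A$.

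We use tilted Gaussian matrices. A smoothed eigenvalue count of such a matrix has variance of order $\log n$, while the queries explain only $O(1)$ of that variance. Tilting by this count therefore moves the spectrum much more than it moves the transcript.

### 5.1 The ensemble

Put $k=24m$, $r=\lfloor n/k\rfloor$, $\eta=k^{-1/10}$ and $\mathcal X=\{\eta,2\eta,\dots\}\cap[0,1]$. For $x\in\mathcal X$, define
$$f_x(t)=\arctan\frac{t-x}\eta-\arctan(t-x)=\int_\eta^1\operatorname{Re}\frac{dy}{t-x-\mathrm iy}.$$
For $\theta\in[0,1]^{\mathcal X}$, let $V=\sum_x\theta_xf_x$. Then $|f_x'|\le\eta^{-1}$, $|V'|\le\eta^{-2}$ and $|V''|\le2\eta^{-3}$.

Let $\mathbb P_\theta$ be the law on symmetric $k\times k$ matrices with density proportional to
$$\exp\big(-\tfrac k4\operatorname{tr}G^2+\operatorname{tr}V(G)\big).$$
The input is $A=G_1\oplus\dots\oplus G_r\oplus0$, with independent $G_i\sim\mathbb P_\theta$. All estimates below are uniform in $\theta$ and $x$.

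The law $\mathbb P_0$ is the Gaussian orthogonal ensemble, so $\mathbb P_0(\|G\|>3)\le e^{-ck}$. The function $\operatorname{tr}V(G)$ is $\sqrt k\eta^{-2}$-Lipschitz. Jensen's inequality and Gaussian concentration give $\mathbb E_0(d\mathbb P_\theta/d\mathbb P_0)^2\le e^{C\eta^{-4}}$. By Cauchy–Schwarz and a union bound, $\|A\|\le3$ with probability $1-o(1)$.

Fix an orthogonal projector $P$ and condition on $G_0=G-PGP$. The case $P=I$ means no conditioning. The function $kt^2/8-V(t)$ is convex, and hence so is its trace. The conditional density is therefore $k/4$-strongly log-concave. The Brascamp–Lieb inequality [13] gives
$$\operatorname{Var}\Psi\le\frac4k\,\mathbb E\|\nabla\Psi\|_F^2,\qquad\operatorname{Var}\operatorname{tr}(M\phi(G))\le\frac Ck\|M\|_F^2\|\phi'\|_\infty^2 .\tag{5}$$
The second bound uses $\|\phi(G)-\phi(G')\|_F\le\|\phi'\|_\infty\|G-G'\|_F$. For symmetric $S=PSP$, integration by parts gives
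$$\mathbb E\,\partial_S\Psi=\mathbb E\Big[\Psi\operatorname{tr}\big(S(\tfrac k2G-V'(G))\big)\Big].\tag{6}$$

Write $R=R(z)=(G-z)^{-1}$. Note that $f_x'(G)=\operatorname{Im}R(x+\mathrm i\eta)-\operatorname{Im}R(x+\mathrm i)$.

**Lemma 11.** Under the conditional law, put $M=\mathbb ER(z)$ and $g(z)=\frac1k\operatorname{tr}(PM)$.

(a) If $\operatorname{Im}z=\eta$ and $\operatorname{Im}g(z)\ge1/2$, then $\|PMP\|\le3$.

(b) If $P=I$, $|\operatorname{Re}z|\le3/2$ and $\eta/2\le\operatorname{Im}z\le2$, then
$$g(z)=\tfrac12\big(-z+\mathrm i\sqrt{4-z^2}\big)+O(\eta^{-3}/k).$$

*Proof.* Apply (6) with $S=P(e_ae_b^T+e_be_a^T)P$ and $\Psi=R_{bc}$, and sum over $b$. This gives
$$\mathbb E[PGPR]=-\tfrac1k\,\mathbb E\big[\operatorname{tr}(PR)\,PR+PRPR-2PV'(G)PR\big].$$
By (5), $\operatorname{tr}(PR)$ has standard deviation $O(\eta^{-2})$. Since $(G-z)R=I$, we obtain
$$\|(G_0-z-gP)M-I\|\le C\eta^{-3}/k.\tag{7}$$

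For (a), let $u=Pu$ be a complex unit vector and put $w=Mu$, so $\|w\|\le1/\eta$. Take the imaginary part of $w^*(G_0-z-gP)w$ and use (7). This yields $\frac12\|Pw\|^2\le\|Pw\|+1$, so $\|Pw\|\le3$.

For (b), the normalized trace of (7) gives $g^2+zg+1=O(\eta^{-3}/k)$. One root of this quadratic is the claimed value. The other has imaginary part at most $-1/2$, whereas $\operatorname{Im}g>0$. ∎

### 5.2 Total variance and explained variance

**Lemma 12.** Under $\mathbb P_\theta$, $\operatorname{Var}\operatorname{tr}f_x(G)=\log(1/\eta)+O(1)$.

*Proof.* Take $P=I$ and $z=x+\mathrm iy$ with $\eta\le y\le1$. Let $\Phi$ and $T$ be the centred versions of $\operatorname{tr}f_x(G)$ and $\operatorname{tr}R(z)$. Apply (6) with $S=e_ae_b^T+e_be_a^T$ and $\Psi=\Phi R_{ba}$, and sum over $a,b$. Using $\operatorname{tr}(GR)=k+z\operatorname{tr}R$, we get
$$k(z+2g)\,\mathbb E[\Phi T]=2\,\mathbb E\operatorname{tr}(f_x'(G)R)-\mathbb E\Big[\Phi\big(T^2+\operatorname{tr}R^2-2\operatorname{tr}(V'(G)R)\big)\Big].\tag{8}$$
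By (5), the two factors in the last expectation have standard deviations $O(\eta^{-1})$ and $O(\eta^{-4})$. So that expectation is $O(\eta^{-5})=O(\sqrt k)$.

Let $\beta=\frac12\sqrt{4-x^2}$ and $w=x+\mathrm iy'$ with $y'\in\{\eta,1\}$. By Lemma 11(b) and Cauchy's estimate, $g'=O(1)$ on the segment from $x+\mathrm i\eta$ to $x+\mathrm i$. The resolvent identity then gives
$$\frac1k\mathbb E\operatorname{tr}\big(R(z)\operatorname{Im}R(w)\big)=\frac1{2\mathrm i}\Big(\frac{g(z)-g(w)}{z-w}-\frac{g(z)-\overline{g(w)}}{z-\bar w}\Big)=\frac{\mathrm i\beta}{y+y'}+O(1),$$
where the first quotient means $g'(z)$ if $z=w$. Also $z+2g=2\mathrm i\beta+O(y)$, and $|z+2g|\ge1$. Substituting in (8) gives $\mathbb E[\Phi T]=(y+\eta)^{-1}+O(1)$. Take real parts and integrate over $y\in[\eta,1]$. ∎

We now strengthen the algorithm. In each of $m$ rounds, it queries every block with a unit vector orthogonal to its earlier queries to that block. This simulates $m$ queries to $A$. Let $\mathbb E_t$ denote expectation given the first $t$ rounds. As in (F2), the blocks remain conditionally independent, and each has a conditional law of the form considered in §5.1.

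**Lemma 13.** Let $\Phi_x=\operatorname{tr}f_x(A)$. Then $\operatorname{Var}(\mathbb E_m\Phi_x)\le Cr$.

*Proof.* The martingale increments from different rounds and different blocks are orthogonal. Since $m\le k$, it suffices to prove for one block $G$ that
$$\mathbb E\big(\mathbb E_{t+1}\operatorname{tr}f_x(G)-\mathbb E_t\operatorname{tr}f_x(G)\big)^2\le C/k\qquad(t<m).\tag{9}$$
Let $v_1,v_2,\dots$ be the queries to this block and $P_t$ the corresponding projectors. Put
$$K_t=\mathbb E_t\operatorname{Im}R(x+\mathrm i\eta)\succeq0,\qquad\rho_t=\tfrac1k\operatorname{tr}(P_tK_t),\qquad\alpha_t=\|P_tK_tP_t\|\le1/\eta .$$

We first bound $\alpha_t$. By Lemma 11, $\rho_0\ge3/4$, and $\rho_t\ge1/2$ implies $\alpha_t\le3$. Since $P_{t+1}=P_t-v_{t+1}v_{t+1}^T$ is known after round $t$,
$$\mathbb E_t\rho_{t+1}\ge\rho_t-\alpha_t/k.$$
By (5), the martingale differences $\rho_{t+1}-\mathbb E_t\rho_{t+1}$ have variance at most $C\eta^{-4}/k^2$. By Doob's inequality, all their partial sums lie in $[-\frac18,\frac18]$, except with probability $C\eta^{-4}/k$. When they do, induction gives $\rho_t\ge\frac34-\frac18-\frac{3m}k=\frac12$ for all $t\le m$. Hence
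$$\mathbb E\alpha_t^2\le9+C\eta^{-6}/k\le10 .\tag{10}$$

Now condition on the first $t$ rounds and write $v=v_{t+1}$. The function $\Psi=\mathbb E_{t+1}\operatorname{tr}f_x(G)$ depends only on the component of $G$ in
$$\mathcal H_t\ominus\mathcal H_{t+1}=\{vw^T+wv^T:w=P_tw\}.$$
Let $S=vw^T+wv^T$ be in this space with $\|S\|_F=1$, so that $\|w\|\le1$. Differentiating the conditional expectation gives
$$\partial_S\Psi=2w^T\,\mathbb E_{t+1}[f_x'(G)]\,v+\operatorname{Cov}_{t+1}\big(\operatorname{tr}f_x(G),\operatorname{tr}(SV'(G))\big).$$
The Gaussian factor of the density contributes nothing, because $\operatorname{tr}(SG)$ is known after round $t+1$.

By (5), the covariance is $O(\eta^{-4}/\sqrt k)=O(1)$. The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. Therefore
$$|\partial_S\Psi|\le C+2\|P_tK_{t+1}P_t\|\le C+2\alpha_{t+1}+2v^TK_{t+1}v .$$
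Again by (5), $\mathbb E_t(v^TK_{t+1}v)^2\le\alpha_t^2+C\eta^{-4}/k$. With (10), this gives $\mathbb E\|\nabla\Psi\|_F^2\le C$. The first inequality in (5) now yields (9). ∎

### 5.3 Proof of Proposition 10

For a function $Y$ of $A$, we have $\partial_{\theta_x}\mathbb E_\theta Y=\operatorname{Cov}_\theta(Y,\Phi_x)$. By Lemmas 12 and 13, for every event $\mathcal B$ determined by the transcript,
$$\partial_{\theta_x}\mathbb E_\theta\Phi_x=\operatorname{Var}_\theta\Phi_x=r\big(\tfrac1{10}\log k+O(1)\big),\qquad|\partial_{\theta_x}\Pr\nolimits_\theta(\mathcal B)|\le C\sqrt r .$$

Draw $\theta$ uniformly from $\{0,u\}^{\mathcal X}$, where $u=c_0/\sqrt r$ and $c_0$ is a small constant. Put $b=ur\log k/50$. Fix $x$ and the other coordinates of $\theta$. Changing $\theta_x$ from $0$ to $u$ raises $\mathbb E\Phi_x$ by at least $4b$. It changes the transcript law by at most $0.05$ in total variation. In both cases $|\Phi_x-\mathbb E\Phi_x|\le b$ with probability $1-O(1/\log k)$.

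Let $\hat\Phi_x=n\int f_x\,d\tilde s$. Averaged over $\theta_x$, it falls on the wrong side of the midpoint of the two means with probability at least $0.475$. So $\Pr(|\hat\Phi_x-\Phi_x|\ge b)\ge0.45$ for every $x$. Consequently, with probability at least $0.4$, this inequality holds for at least $5\%$ of the points $x\in\mathcal X$.

Since $\sum_x|f_x'|\le C/\eta$, every signed sum of the $f_x$ is $C/\eta$-Lipschitz. On the event above,
$$0.05\,b\,|\mathcal X|\le\sum_x|\hat\Phi_x-\Phi_x|\le\frac{Cn}\eta\,W_1(s_A,\tilde s).$$
Thus, with probability at least $0.4-o(1)>1/3$, we have both $\|A\|\le3$ and
$$W_1(s_A,\tilde s)\ge\frac{cb}n\ge\frac{c'\log n}{\sqrt{nm}}.$$
This proves the proposition. ∎

## 6. Proof of Theorem 1

The upper bound follows from Theorem 2 with $\delta=1/3$ and $a=2$, or from reading all $n$ columns.

For the lower bound, let $m=\mathcal Q(n,l,\epsilon)$. The inputs $0$ and $I$ show that $m\ge1$. This settles bounded $n$.

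Next, take $A=G\oplus0$ with $G$ a Gaussian symmetric $l\times l$ matrix. Then $\sigma_{l+1}(A)=0$, so a correct output determines $\operatorname{tr}G$ exactly. After fewer than $l$ queries, this trace has a nondegenerate Gaussian conditional law by (F2). Hence $m\ge l$.

Finally, suppose $n$ is large and $m\le n/24$. Recall that $\sigma_{l+1}(A)\le\|A\|$. Note also that $1/m\ge\log n/\sqrt{nm}$ exactly when $m\le n/\log^2n$. Propositions 9 and 10 therefore give
$$\epsilon\ge c\max\Big\{\frac1m,\ \frac{\log n}{\sqrt{nm}}\Big\}.$$
So $m\ge c/\epsilon$ and $m\ge c^2\log^2n/(n\epsilon^2)$. ∎
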